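\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[a4paper, total={6.3in, 9.5in}, centering]{geometry}

\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The full Rényi spectrum of the order of a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beker recently found an asymptotic for the Rényi $q$-entropy of the order of a random permutation of $[n]$ for each fixed $1\le q\le\infty$. We give an asymptotic for all $0\le q\le\infty$, which moreover holds uniformly in $q$. For fixed $0<q<1$, the entropy is asymptotic to $C_q(n^{1-q}/\log n)^{1/(2-q)}$ with an explicit constant $C_q$. The uniform result describes the transitions that connect this behaviour to the Erdős--Turán count of distinct orders at $q=0$ and to logarithmic growth for $q>1$. At $q=1$, we refine Beker's asymptotic $\frac12\log^2n$ for the Shannon entropy to an expansion with error $O(\log n/\log\log n)$.
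\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{History and overview}

Write $\pi_n$ for a uniformly random element of the symmetric group $S_n$, and put
\[
p_n(m):=\P(\ord(\pi_n)=m).
\]
Two theorems of Erdős and Turán show how unevenly this distribution is spread. By \cite{ET1}, almost all of its mass lies on integers of size $\exp((\frac12+o(1))\log^2n)$. By \cite{ET4}, its support is far larger:
\begin{equation}\label{eq:ET}
\log|\{m: p_n(m)>0\}|\sim\frac{2\pi}{\sqrt6}\sqrt{\frac n{\log n}}.
\end{equation}
Rare orders also dominate the mean of $\ord(\pi_n)$, whose logarithm was determined asymptotically by Goh and Schmutz \cite{GS}; see also Stong \cite{Stong}.

The Rényi entropies put the support, the typical values and the most popular values on a common scale. For $q\in(0,\infty)\setminus\{1\}$ they are given by
\[
H_q(\ord(\pi_n)):=\frac{\log P_q(n)}{1-q},\qquad P_q(n):=\sum_m p_n(m)^q,
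\]
and for $q\in\{0,1,\infty\}$ by continuity. They are non-increasing in $q$. The entropy $H_0$ is the left-hand side of \eqref{eq:ET}, $H_1$ is the Shannon entropy, and $H_\infty=-\log\max_mp_n(m)$.

\subsection{Previous work and open problems}

Acan, Burnette, Eberhard, Schmutz and Thomas \cite{ABEST} proved that $P_2(n)=n^{-2+o(1)}$. Beker \cite[Corollaries 1.4 and 1.8, Theorem 1.9]{Beker} then treated every fixed $q\ge1$. He showed that $H_\infty(\ord(\pi_n))=(1+O(1/n))\log n$, that
\begin{equation}\label{eq:beker}
H_q(\ord(\pi_n))=\frac{q\log n+O_q(\log(\log^*n))}{q-1}\qquad(1<q<\infty),
\end{equation}
where $\log^*$ is the iterated logarithm, and that
\begin{equation}\label{eq:beker1}
H_1(\ord(\pi_n))\sim\tfrac12\log^2n.
\end{equation}
His error terms for $q>1$ are best possible.

These results leave three questions. The first concerns the range $0<q<1$, in which the entropy has to climb from \eqref{eq:beker1} to \eqref{eq:ET}. We know of no earlier result there beyond what monotonicity gives. The second is how the different orders of growth join up when $q$ varies with $n$. The third is the size of the error in \eqref{eq:beker1}.

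\subsection{Main results}

We answer all three questions. Throughout the paper,
\[
L:=\log n,\qquad L_2:=\log L,\qquad L_3:=\log L_2,\qquad \eps:=1-q,
\]
and $\gamma$ is Euler's constant. We need the functions
\[
\Psi(s):=\frac{e^s-1-s}{s^2},\qquad E_1(u):=\int_u^\infty\frac{e^{-v}}v\,dv,\qquad D(u):=\sum_{k\ge1}\frac{(-u)^{k-1}}{k^2},
\]
with $\Psi(0):=\frac12$ and $\Psi(-\infty):=0$. For $0<q<1$ we also put
\[
J_q:=\int_0^\infty\varphi_q(u)\,du,\qquad \varphi_q(u):=\Bigl(\frac{-\log(1-e^{-u/q})}u\Bigr)^q,
\]
and we set $J_0:=1$, which is the limit of $J_q$ as $q\to0$.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the following hold uniformly in $q\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $1-L^{-3/4}\le q\le\infty$, then
\[
H_q(\ord(\pi_n))\sim L+L^2\,\Psi(\eps L).
\]
\item[(ii)] If $1-L^{-2/5}\le q<1-L^{-3/4}$, then, with $\xi:=\eps^2L$ and $z:=e^{-\xi}$,
\[
H_q(\ord(\pi_n))\sim G\,\frac{n^{\eps/(1+\eps)}}{\eps^3L},\qquad\text{where}\quad G:=\frac{\eps^{-z}e^{-\gamma z-E_1(\xi)}}{\Gamma(1+z)}.
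\]
\item[(iii)] If $0\le q<1-L^{-2/5}$, then
\[
H_q(\ord(\pi_n))\sim\frac{1+\eps}{\eps^2}\Bigl(\eps(1+\eps)J_q\,D(n^{-q/2})\,\frac{n^\eps}L\Bigr)^{1/(1+\eps)}.
\]
\end{enumerate}
\end{theorem}

For fixed $q\in(0,1)$, the factor $D(n^{-q/2})$ tends to $1$, and we obtain the following.

\begin{corollary}\label{cor:fixed}
For every fixed $q\in(0,1)$,
\[
H_q(\ord(\pi_n))\sim C_q\Bigl(\frac{n^{1-q}}{\log n}\Bigr)^{\frac1{2-q}},\qquad C_q:=\frac{2-q}{(1-q)^2}\bigl((1-q)(2-q)J_q\bigr)^{\frac1{2-q}}.
\]
\end{corollary}

\begin{remark}
The exponents $3/4$ and $2/5$ are only convenient dividing points, and neighbouring formulae agree there. The behaviour really changes in three windows: $|1-q|\asymp1/L$, $1-q=L^{-1/2+o(1)}$ and $q\asymp1/L$. Since $D(1)=\pi^2/12$, the case $q=0$ is \eqref{eq:ET}. Part (i) contains \eqref{eq:beker1} and the main term of \eqref{eq:beker}. For fixed $q>1$, Beker's error terms are more precise than Theorem \ref{thm:main}, and we add nothing to them.
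\end{remark}

Our second theorem identifies the lower-order terms in \eqref{eq:beker1}.

\begin{theorem}\label{thm:shannon}
We have
\[
H_1(\ord(\pi_n))=\frac12L^2-L(L_2-1)(L_2-L_3)+\Bigl(\gamma+\frac{\pi^2}6-2\Bigr)L+O\Bigl(\frac L{L_2}\Bigr).
\]
\end{theorem}

The proofs do not use the results of \cite{ABEST, Beker}. For $q<1$, they rest on finding the tilted distribution of cycle lengths that dominates $P_q(n)$. For $q=1$, they rest on the approximate independence of the prime factors of the order.

\subsection{Organisation}

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:outline} explains the ideas informally. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:near}, part (iii) in Section \ref{sec:far}, and Theorem \ref{thm:shannon} in Section \ref{sec:shannon}.

\subsection{Notation}

The symbols $O$, $\ll$, $\asymp$, $o$ and $\sim$ have their usual meanings. They are uniform in $q$ over the range under discussion, and $n$ is always large. The letter $p$ denotes a prime. We write $\omega(m)$ and $\Omega(m)$ for the number of prime factors of $m$ without and with multiplicity. A partition $\lambda$ is a finite multiset of positive integers, with sum $|\lambda|$ and with $\#\lambda$ parts. Sums and products over $j\in\lambda$ respect multiplicities. The Shannon entropy of a random variable $X$ is $H(X)$. For $0<q<1$ we put $\beta:=\eps/q$.

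\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates for arithmetic functions}

We use the estimates of Chebyshev and Mertens freely, as well as the prime number theorem, also in the forms
\begin{equation}\label{eq:pnt}
\sum_{p\le x}\frac1p=\log\log x+c_1+O\Bigl(\frac1{\log^{10}x}\Bigr),\qquad \sum_{p\le x}\frac{\log p}p=\log x+c_2+O\Bigl(\frac1{\log^{10}x}\Bigr)
\end{equation}
with constants $c_1,c_2$; see \cite{Ten}. By partial summation, uniformly for $\sigma>0$ and $x\ge2$,
\begin{equation}\label{eq:E1}
\sum_{p>x}p^{-1-\sigma}=E_1(\sigma\log x)+O(1/\log x).
\end{equation}
Recall that $E_1(u)=-\gamma-\log u+O(u)$ as $u\to0$, and that $|E_1(u)-E_1(v)|\le|\log(u/v)|$.

Comparison with Euler products gives $\sum_{j\le x}(5/4)^{\Omega(j)}/j\ll(\log x)^{5/4}$ and $\sum_{j\le x}e^{\omega(j)}/j\ll(\log x)^e$. The second bound implies
\begin{equation}\label{eq:omega}
\sum_{j\le n^2,\ \omega(j)>10L_2}\frac1j\ll L^{-7}.
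\end{equation}

For $K\ge1$, define the multiplicative weight
\[
W_K(m):=\prod_{p^a\|m}\min(1,K/p^a).
\]
It does not increase when $m$ is replaced by a multiple, and it satisfies
\begin{equation}\label{eq:W}
W_K(\lcm(\lambda))^{-1}\le\prod_{j\in\lambda}W_K(j)^{-1},\qquad W_K(j)^{-1}\le\max(1,j/K).
\end{equation}

\begin{lemma}\label{lm:words}
Given a set of $k$ primes, there are at most $(k+2)^{2T}$ partitions $\lambda$ with $\sum_{j\in\lambda}\Omega(j)\le T$ whose parts exceed $1$ and are composed of these primes.
\end{lemma}
\begin{proof}
List the prime factors of each part, follow each list by a separator, and pad the resulting word with blanks to length $2\lfloor T\rfloor$.
\end{proof}

\subsection{Cycle type and order of random permutations}

Let $\lambda_n$ be the cycle type of $\pi_n$. If $\lambda$ has $c_j$ parts equal to $j$, put $w(\lambda):=\prod_j j^{-c_j}/c_j!$. For finitely supported $\theta_j\ge0$ we then have
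\begin{equation}\label{eq:exp}
\sum_\lambda w(\lambda)\prod_{j\in\lambda}\theta_j=\exp\Bigl(\sum_j\frac{\theta_j}j\Bigr).
\end{equation}
The next fact is classical. Its first statement is Cauchy's formula, from which the others follow; see \cite[Theorems 1.2 and 1.3]{Ford}.

\begin{fact}\label{fact:cauchy}
If $|\lambda|=n$, then $\P(\lambda_n=\lambda)=w(\lambda)$. If $|\lambda|<n$, then the lengths of the cycles of $\pi_n$ not containing $1$ form $\lambda$ with probability $w(\lambda)/n$. For $j\le n$, the number $c_j$ of $j$-cycles of $\pi_n$ satisfies $\E c_j=1/j$ and $\E c_j(c_j-1)\le1/j^2$.
\end{fact}

In Section \ref{sec:shannon} we use the following theorem of Arratia and Tavaré \cite{AT}.

\begin{fact}\label{fact:AT}
Let $1\le b\le n$ and $u=n/b$. The cycle counts $(c_1,\dots,c_b)$ of $\pi_n$ are within total variation distance $e^{-u\log u+O(u)}$ of independent Poisson variables with means $1,\frac12,\dots,\frac1b$.
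\end{fact}

Most of our upper bounds come from a standard form of Rankin's trick.

\begin{lemma}\label{lm:rankin}
For $\theta_1,\dots,\theta_n\ge0$ and $t\ge0$,
\[
\E\prod_{j\in\lambda_n}\theta_j\le\min\Bigl(1,\frac{\max_j\theta_j}n\Bigr)\exp\Bigl(tn+\sum_{j\le n}\frac{\theta_je^{-tj}}j\Bigr).
\]
\end{lemma}
\begin{proof}
Let $a_i:=\sum_{|\lambda|=i}w(\lambda)\prod_{j\in\lambda}\theta_j$, so the left-hand side is $a_n$. By \eqref{eq:exp}, the exponential equals $\sum_ia_ie^{t(n-i)}\ge\sum_{i\le n}a_i$. It remains to note that $na_n=\sum_{j\le n}\theta_ja_{n-j}$ by Fact \ref{fact:cauchy}.
\end{proof}

We deduce a pointwise bound. It is a weighted relative of \cite[Lemma 2.15]{Beker}, which goes back to \cite{ABEST}.

\begin{lemma}\label{lm:point}
If $K\ge2$, $\eta\ge0$ and $\Omega(m)\le K$, then $p_n(m)\le W_K(m)^{1+\eta}\exp(O(n^\eta\log K))$.
\end{lemma}
\begin{proof}
Let $\theta_j:=j^\eta/W_K(j)$ if $j\mid m$, and $\theta_j:=0$ otherwise. If $\ord(\pi_n)=m$, then \eqref{eq:W} gives $\prod_{j\in\lambda_n}\theta_j\ge m^\eta/W_K(m)\ge W_K(m)^{-1-\eta}$. Also,
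\[
\sum_{j\le n}\frac{\theta_j}j\le n^\eta\prod_{p\mid m}\Bigl(1+\sum_{a\ge1:\ p^a\mid m}\frac1{\min(p^a,K)}\Bigr)\le n^\eta\exp\Bigl(\sum_{p^a\le K}\frac1{p^a}+\frac{\Omega(m)}K\Bigr)\ll n^\eta\log K.
\]
Now apply Markov's inequality and Lemma \ref{lm:rankin} with $t=0$.
\end{proof}

\subsection{Entropy inequalities}

For a finite measure $Q$ on a countable set, write $[Q]:=\sum_xQ(x)^q$. For a random variable $X$, let $[X]$ be this quantity for its law, so that $P_q(n)=[\ord(\pi_n)]$.

\begin{lemma}\label{lm:holder}
Let $0<q<1$.
\begin{enumerate}
\item[(a)] We have $[Q_1\times Q_2]=[Q_1][Q_2]$. If $Q'$ is the image of $Q$ under a map, then $[Q']\le[Q]$. If this map is at most $N$-to-one on the support of $Q$, then $[Q]\le N^\eps[Q']$.
\item[(b)] For every positive function $W$, we have $[Q]\le\bigl(\sum_xW(x)\bigr)^\eps\bigl(\sum_xQ(x)W(x)^{-\beta}\bigr)^q$.
\end{enumerate}
\end{lemma}
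\begin{proof}
Part (a) holds because $u\mapsto u^q$ is multiplicative, subadditive and concave. For (b), apply Hölder's inequality to $Q^q=W^\eps(QW^{-\beta})^q$.
\end{proof}

Part (b) is the inequality behind Campbell's coding theorem \cite{Campbell}. For Shannon entropy, we use the chain rule, the fact that conditioning does not increase entropy, and two further standard facts. First, if $X$ and $Y$ take values in a set of size $N$ and their laws are at total variation distance $\delta$, then Fano's inequality for an optimal coupling gives
\begin{equation}\label{eq:fano}
|H(X)-H(Y)|\le\delta\log N+\log2.
\end{equation}
Second, let $h(u):=-u\log u-(1-u)\log(1-u)$. Relative entropy is at most $\chi^2$-divergence, so a random variable $\rho\in[0,1]$ with $0<\E\rho<1$ satisfies
\begin{equation}\label{eq:chi}
h(\E\rho)-\E h(\rho)\le\frac{\Var(\rho)}{\E\rho\,(1-\E\rho)}.
\end{equation}

\section{Outline}\label{sec:outline}

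This section is informal and is not used in the proofs. Since $P_q(n)=\E\,p_n(\ord(\pi_n))^{-\eps}$, we are estimating an exponential moment. If the order determined the cycle type, the effect of the tilt would be to change the expected number of $j$-cycles from $1/j$ to about $j^{\eps-1}$. This gives the right answer in part (i) of Theorem \ref{thm:main}.

For larger $\eps$, the dominant permutations have about $\kappa=n^{\eps/(1+\eps)}$ cycles, of length about $y=n^{1/(1+\eps)}$. Their order does not record which of the $\kappa$ cycles carries a given large prime. Each such prime therefore costs a factor of about $\kappa^{-\eps}\approx z$ in the tilt. We obtain an upper bound from Lemma \ref{lm:holder}(b) with the weight $W_\kappa$, and a matching lower bound from Lemma \ref{lm:point}. What remains is the mean value of a multiplicative function equal to about $z$ at large primes. This produces the factor $G$ in part (ii).

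When $z$ is very small, almost every relevant cycle length has the form $ap$ with a single large prime $p$. These are the lengths that Goh and Schmutz \cite{GS} found to govern the mean order, and we borrow their idea of summing over the multiplier $a$ for each $p$. Here this sum has to be taken before the $q$-th power, which leads to the integral $J_q$ in part (iii).

For Theorem \ref{thm:shannon}, we first work with independent Poisson cycle counts. The event that $p$ divides the order shares at most $1/p$ units of information with all the other primes, so the entropy is essentially a sum over primes. One might expect the condition $|\lambda_n|=n$ to lower the entropy by $\log n$. We show that it does not: given the least common multiple of the short cycle lengths, their sum still has almost maximal entropy.

\section{Rényi entropy near \texorpdfstring{$q=1$}{q=1}}\label{sec:near}

We begin just above $q=1$. By monotonicity, this case will control the entire range $q>1$.

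\begin{proposition}\label{prop:above}
For fixed $s<0$ and $q=1-s/L$, we have $\log P_q(n)=\bigl(\frac{e^s-1}s-1+o(1)\bigr)L$.
\end{proposition}
\begin{proof}
Note that $\sum_{j\le Y}j^{-q}=(\frac{e^s-1}s+o(1))L$ both for $Y=n$ and for $Y=n/L^2$.

Since $q>1$, Fact \ref{fact:cauchy} gives $P_q(n)\ge\sum_{|\lambda|<n}(w(\lambda)/n)^q$. We keep only partitions into distinct parts $j\le n/L^2$. If each such $j$ is included in $\lambda$ independently with probability $j^{-q}/(1+j^{-q})$, then $\E|\lambda|\le n/L^2$. Hence
\[
P_q(n)\ge n^{-q}\,\P(|\lambda|<n)\prod_{j\le n/L^2}(1+j^{-q})\gg n^{-q}\exp\Bigl(\sum_{j\le n/L^2}j^{-q}\Bigr),
\]
which is the required lower bound.

For the upper bound, let $T:=L^{3/2}$ and call $\lambda$ bad if $\sum_{j\in\lambda}\Omega(j)>T$. Lemma \ref{lm:rankin} with $\theta_j=(5/4)^{\Omega(j)}$ and $t=0$ shows that $\lambda_n$ is bad with probability at most $(4/5)^T\exp(O(L^{5/4}))\le n^{-2}$. By Lemma \ref{lm:words}, any given order arises from at most $N:=(T+2)^{2T}$ partitions of $n$ that are not bad. By convexity,
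\[
P_q(n)\le2^{q-1}\Bigl(n^{-2}+N^{q-1}\sum_{|\lambda|=n}w(\lambda)^q\Bigr).
\]
Here $N^{q-1}=e^{o(L)}$. The last sum is at most $\E\prod_{j\in\lambda_n}j^{1-q}$, which Lemma \ref{lm:rankin} bounds by $n^{-1}\exp(\sum_{j\le n}j^{-q})$.
\end{proof}

Now fix $s_0>0$, on which implied constants may depend, and assume that
\begin{equation}\label{eq:rangeA}
s_0/L\le\eps\le L^{-2/5}.
\end{equation}
Put
\begin{equation}\label{eq:ykappa}
y:=n^{1/(1+\eps)},\qquad\kappa:=y^\eps,\qquad\text{so that}\quad y\kappa=n,\quad(y/\kappa)^\beta=\kappa.
\end{equation}
With $\xi$, $z$ and $G$ as in Theorem \ref{thm:main}, define
\[
\Lambda:=\begin{cases}(\kappa-1)/\eps&\text{if }\eps\le L^{-3/4},\\ G\kappa/\xi&\text{if }\eps>L^{-3/4}.\end{cases}
\]
In the second case, $G\gg\min(1,\xi)$, $\xi\le L^{1/5}$ and $\kappa\ge\exp(L^{1/4}/2)$. It follows that in both cases
\begin{equation}\label{eq:Lambda}
\Lambda\gg L+\kappa L^{-1/5}.
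\end{equation}

\begin{proposition}\label{prop:below}
In the range \eqref{eq:rangeA}, we have $\log P_q(n)=\Lambda-L+o(\Lambda)$.
\end{proposition}

The relevant tilt is given by the multiplicative function
\[
\theta_j:=W_\kappa(j)^{-\beta}=j^\beta f(j),\qquad f(j):=\prod_{p^a\|j}\min(p^a,\kappa)^{-\beta}.
\]
By \eqref{eq:W}, $\theta_j\le\max(1,j/\kappa)^\beta$. In particular, $\theta_j\le\kappa$ for $j\le y$. We compute its mean value by the method of Wirsing \cite{Wirsing}, giving the details because $f$ depends on $n$.

\begin{lemma}\label{lm:mean}
For $Y\in\{yL^{-2},yL^2\}$, we have $A:=\sum_{j\le Y}\theta_j/j\sim\Lambda$.
\end{lemma}
\begin{proof}
Note that $\log Y\sim L$, $\beta\sim\eps$ and $(Y/\kappa)^\beta\sim\kappa$. Put
\[
z_1:=\kappa^{-\beta}=\exp(-\xi/(1-\eps^2))=z+O(L^{-3/5}).
\]

Suppose first that $\eps\le L^{-3/4}$. Then $z_1=1-O(L^{-1/2})$ and $Y^\beta\sim\kappa$. Since $z_1^{\omega(j)}\le f(j)\le1$, we have $f(j)=1-o(1)$ whenever $\omega(j)\le10L_2$. By \eqref{eq:omega} and $\kappa\ge e^{s_0/2}$,
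\[
A=(1+o(1))\sum_{j\le Y}j^{\beta-1}+O(\kappa L^{-7})\sim\frac{Y^\beta-1}\beta\sim\Lambda.
\]

Now suppose that $\eps>L^{-3/4}$. Let $\delta:=L^{-1/10}$ and $S(x):=\sum_{i\le x}f(i)/i$. We claim that
\begin{equation}\label{eq:S}
S(Y^{1-\delta})\sim S(Y)\sim G/\eps.
\end{equation}
Let $F(\sigma):=\sum_if(i)i^{-1-\sigma}$, and take $\sigma=u/L$ with $u>0$ fixed. Since $\kappa\to\infty$, the Euler product and \eqref{eq:E1} give
\begin{align*}
F(\sigma)&\sim\prod_{p\le\kappa}\bigl(1-p^{-1-\beta-\sigma}\bigr)^{-1}\exp\Bigl(z_1\sum_{p>\kappa}p^{-1-\sigma}\Bigr)\\
&\sim\zeta(1+\beta+\sigma)\exp\bigl(-E_1((\beta+\sigma)\log\kappa)+z_1E_1(\sigma\log\kappa)\bigr).
\end{align*}
Here $\beta+\sigma\sim\eps$, $(\beta+\sigma)\log\kappa\sim\xi$ and $\sigma\log\kappa\sim u\eps$. Therefore
\[
F(u/L)\sim\eps^{-1}e^{-E_1(\xi)-\gamma z}(u\eps)^{-z}=u^{-z}\,\Gamma(1+z)\,G/\eps.
\]
It suffices to prove \eqref{eq:S} along sequences on which $z$ tends to some $z_0\in[0,1]$. The measures with distribution functions $v\mapsto S(n^v)/F(1/L)$ then have Laplace transforms tending to $u^{-z_0}$. By the extended continuity theorem \cite[\S XIII.1]{Feller}, these functions tend to $v^{z_0}/\Gamma(1+z_0)$ for every $v>0$. They are monotone and their limit is continuous at $v=1$, so \eqref{eq:S} follows.

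We have $\beta\delta\log Y\ge L^{3/20}/2$. Thus the terms $j\le Y^{1-\delta}$ contribute $O(L+\kappa LY^{-\beta\delta})=o(\Lambda)$ to $A$, and
\begin{equation}\label{eq:logweight}
\sum_{j\le Y}\frac{\theta_j\log j}j=(1+o(1))LA+o(L\Lambda).
\end{equation}
Expand $\log j$ as the sum of $\log d$ over the prime powers $d\,\|\,j$, and write $j=di$. If $d\le\kappa$, then $\theta_d=1$, so these $d$ contribute $O(A\log\kappa)=o(LA)$. If $d>\kappa$, then $\theta_d=z_1d^\beta$. For $X=Y/i\ge\kappa$, Mertens' estimate and partial summation give
\[
\sum_{\kappa<d\le X,\ \gcd(d,i)=1}d^{\beta-1}\log d=\frac{X^\beta-\kappa^\beta}\beta+O(X^\beta),
\]
where $d$ runs over prime powers. (The coprimality condition removes only $O(X^\beta L^2/\kappa)$.) Hence the $d>\kappa$ contribute
\[
\frac{z_1Y^\beta}\beta\sum_{i\le Y/\kappa}\frac{f(i)}i\Bigl(1-\Bigl(\frac{\kappa i}Y\Bigr)^\beta+O(\beta)\Bigr).
\]
Since $\log\kappa=o(\delta L)$, we have $(\kappa i/Y)^\beta=o(1)$ for $i\le Y^{1-\delta}$. By \eqref{eq:S}, the last display is asymptotic to $\kappa G/\eps^2=L\Lambda$. Comparing with \eqref{eq:logweight} completes the proof.
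\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:below}]
\emph{Upper bound.} The sum of $W_\kappa(m)$ over all possible orders $m$ is at most $\prod_{p\le n}(1+\kappa/(p-1))=\exp(O(\kappa L_2))$. By Lemma \ref{lm:holder}(b) and \eqref{eq:W},
\[
\log P_q(n)\le O(\eps\kappa L_2)+q\log\E\prod_{j\in\lambda_n}\theta_j.
\]
Apply Lemma \ref{lm:rankin} with $t=1/(yL)$, using $\theta_j\le n^\beta$. We have $tn=\kappa/L$. The terms $j>yL^2$ have $e^{-tj}\le1/n$, so they contribute $o(1)$ to the sum in the exponent. By Lemma \ref{lm:mean},
\[
\log P_q(n)\le O(\eps\kappa L_2)+q\bigl((\beta-1)L+\kappa/L+(1+o(1))\Lambda\bigr).
\]
This is $\Lambda-L+o(\Lambda)$ by \eqref{eq:rangeA} and \eqref{eq:Lambda}.

\emph{Lower bound.} Let $\mathcal J:=\{j\le yL^{-2}:\omega(j)\le10L_2\}$. Let $\lambda$ be a random partition with parts in $\mathcal J$, whose multiplicities are independent Poisson variables with means $\theta_j/j$. Its law is
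\[
\mu(\lambda)=e^{-\Lambda'}w(\lambda)\prod_{j\in\lambda}\theta_j,\qquad\Lambda':=\sum_{j\in\mathcal J}\frac{\theta_j}j.
\]
Lemma \ref{lm:mean}, \eqref{eq:omega} and the bound $\theta_j\le\kappa$ show that $\Lambda'\sim\Lambda$ and $\Lambda\ll\kappa L$. Put $K:=\kappa L^3$, and call $\lambda$ good if
\[
|\lambda|<n,\qquad\#\lambda\le2\Lambda,\qquad\Delta:=\sum_{j\in\lambda}\log\frac1{W_K(j)}-\log\frac1{W_K(\lcm(\lambda))}\le\kappa.
\]
We claim that $\lambda$ is good with probability $1-o(1)$. Indeed, $\E|\lambda|\le\kappa yL^{-2}=n/L^2$, and $\#\lambda$ is Poisson with mean $\Lambda'\to\infty$. The number $N_d$ of parts divisible by $d$ is Poisson with mean at most $2\kappa L/d$, and
\[
0\le\Delta\le\sum_{p^a>K}\max(N_{p^a}-1,0)\log p\le\sum_{p^a>K}\binom{N_{p^a}}2\log p.
\]
Thus $\E\Delta\ll\kappa^2L^2/K=\kappa/L$, and the claim follows.

Let $\lambda$ be good, and let $m_\lambda$ be the least common multiple of $n-|\lambda|$ and the parts of $\lambda$. Put $V:=\sum_{j\in\lambda}\log(1/W_\kappa(j))$, so that $0\le V\le2L\Lambda$ and $e^{\beta V}=\prod_{j\in\lambda}\theta_j$. For $j\in\mathcal J$, we have $W_K(j)\le L^{30L_2}W_\kappa(j)$. Therefore
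\[
\log(1/W_K(m_\lambda))\ge V-\kappa-60L_2^2\Lambda.
\]
Also $\Omega(m_\lambda)\le2L(2\Lambda+1)\le K$. We apply Lemma \ref{lm:point} with $n^\eta=\max(1,\kappa/L^2)$. Then $\eps/(1+\eps)-2L_2/L\le\eta\le1$, so $\eps(1+\eta)\ge\beta-O(\eps^3+\eps L_2/L)$. We obtain
\[
\eps\log\frac1{p_n(m_\lambda)}\ge\beta V-O\bigl((\eps^3L+\eps L_2^2)\Lambda+\eps\kappa+\eps L\bigr)=\beta V-o(\Lambda).
\]
Finally, by Fact \ref{fact:cauchy},
\[
P_q(n)=\E\,p_n(\ord(\pi_n))^{-\eps}\ge\sum_{\lambda\text{ good}}\frac{w(\lambda)}n\,p_n(m_\lambda)^{-\eps}\ge e^{\Lambda'-L-o(\Lambda)}\sum_{\lambda\text{ good}}\mu(\lambda),
\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
In the range of (ii) we have $L=o(\Lambda)$, so Proposition \ref{prop:below} gives $H_q\sim\Lambda/\eps$, as claimed.

For (i), put $s:=\eps L$. If $s_0\le s\le L^{1/4}$, then $\log\kappa=s+o(1)$ and $\Lambda\sim L(e^s-1)/s$. Since $(e^s-1)/s\ge1+s_0/2$, Proposition \ref{prop:below} gives $H_q\sim L^2\Psi(s)$ uniformly in this range. Proposition \ref{prop:above} gives the same for each fixed $s<0$. In both cases the additional term $L$ in (i) is negligible.

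It suffices to prove (i) along sequences on which $s$ has a limit in $[-\infty,\infty]$, and the limit $+\infty$ has been dealt with. If the limit is finite, we use the monotonicity of $H_q$ to compare with fixed non-zero values of $s$ on either side, and appeal to the continuity of $\Psi$. Finally, suppose that $s\to-\infty$. For each fixed $u>0$, the bound $p_n(n)\ge1/n$ and Proposition \ref{prop:above} give
\[
n^{-1}\le\lVert p_n\rVert_q\le\lVert p_n\rVert_{1+u/L}\le n^{-1+1/u+o(1)}.
\]
As $u$ is arbitrary, $\log(1/\lVert p_n\rVert_q)\sim L$. Hence $H_q\sim\frac q{q-1}L=L+L^2/|s|\sim L+L^2\Psi(s)$, with the obvious reading when $q=\infty$.
\end{proof}

\section{Rényi entropy for smaller \texorpdfstring{$q$}{q}}\label{sec:far}

In this section $L^{-2/5}<\eps<1$. We keep the notation \eqref{eq:ykappa}, so that now $\kappa\ge\exp(L^{3/5}/2)$. For a parameter $x\in[yL^{-3},yL^3]$, put $t:=1/(qx)$ and
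\[
g(v):=\sum_{a\ge1}\frac{e^{-tav}}{av}=\frac{-\log(1-e^{-tv})}v,\qquad\text{so that}\quad g(xu)^q=x^{-q}\varphi_q(u).
\]
From $e^{-u}\le-\log(1-e^{-u})\le e^{-u}(1+\log(1+1/u))$ we get
\begin{equation}\label{eq:phi}
u^{-q}e^{-u}\le\varphi_q(u)\le u^{-q}e^{-u}\bigl(1+\log(1+1/u)\bigr)^q.
\end{equation}
In particular, $\eps^{-1}\ll J_q\ll\eps^{-2}$, and $\varphi_q(u)\to e^{-u}$ in $L^1(0,\infty)$ as $q\to0$. Moreover,
\begin{equation}\label{eq:g}
v^{-q}e^{-v/x}\le g(v)^q\le2Lv^{-q}e^{-v/x}\qquad(v\ge1).
\end{equation}
Define
\[
B:=\frac{(1+\eps)J_q\,D(n^{-q/2})}L,\qquad Z:=\min_{x>0}\Bigl(\frac nx+Bx^\eps\Bigr)=\frac{1+\eps}\eps(\eps Bn^\eps)^{1/(1+\eps)}.
\]
We have $D\asymp1$ on $[0,1]$, so $L^{-1}\ll\eps B\ll L^{-3/5}$. Hence the minimiser $x_0=y(\eps B)^{-1/(1+\eps)}$ lies in $[yL^{-3},yL^3]$, and $Z\ge n/x_0\gg\kappa/L$.

\begin{proposition}\label{prop:far}
Uniformly for $L^{-2/5}<\eps<1$, we have $\log P_q(n)\sim Z$.
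\end{proposition}

Dividing by $\eps$ gives Theorem \ref{thm:main}(iii) for $q>0$. The case $q=0$ follows from the uniformity, since for each $n$ both sides are continuous at $q=0$. We first evaluate a sum over primes.

\begin{lemma}\label{lm:primes}
Uniformly for $x\in[yL^{-3},yL^3]$ and $1\le P\le y^{2/3}$,
\[
\sum_{p>P}\log(1+g(p)^q)\sim Bx^\eps.
\]
\end{lemma}
\begin{proof}
The function $\Phi(v):=\log(1+g(v)^q)$ is decreasing. Put $v_0:=xe^{-\sqrt L}$ and $v_1:=xL^2$. By \eqref{eq:phi} and $\eps\sqrt L\ge L^{1/10}$,
\begin{equation}\label{eq:tails}
\int_0^{v_0}\Phi\ll L^2v_0^\eps=o(x^\eps/L),\qquad v_1\Phi(v_1)+\int_{v_1}^\infty\Phi=o(1).
\end{equation}
Since $P\le v_0$ and $B\gg1/L$, we may take $P=1$. Write
\[
\sum_p\Phi(p)=\int_0^\infty\pi(v)|\Phi'(v)|\,dv,\qquad\int_0^\infty\Phi=\int_0^\infty v|\Phi'(v)|\,dv,
\]
where $\pi(v)$ counts primes. On $[v_0,v_1]$ we have $\pi(v)\sim v/\log y$. By \eqref{eq:tails}, the remaining $v$ contribute $o(x^\eps/L)$ to both integrals. Thus
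\[
\sum_p\Phi(p)=(1+o(1))\frac{(1+\eps)x}L\,I+o(x^\eps/L),\qquad I:=\int_0^\infty\log\bigl(1+x^{-q}\varphi_q(u)\bigr)\,du.
\]
It remains to prove that $I\sim x^{-q}J_q\,D(n^{-q/2})$.

If $q\ge L^{-2/3}$, then $D(n^{-q/2})\sim1$. For $u\ge x^{-1/2}$ we have $x^{-q}\varphi_q(u)\le(2Lx^{-1/2})^q=o(1)$. The range $u<x^{-1/2}$ contributes $O(L^2x^{-\eps/2})=o(1)$ to $J_q$. Hence $I\sim x^{-q}J_q$.

If $q<L^{-2/3}$, then $J_q\sim1$. Also $q\log x=qL/2+O(q^2L+qL_2)$, so $x^{-q}\sim n^{-q/2}$. Replacing $\varphi_q(u)$ by $e^{-u}$ changes $I$ by $o(x^{-q})$, and $\int_0^\infty\log(1+ce^{-u})\,du=cD(c)$ for $0\le c\le1$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
\emph{Upper bound.} Take $x=x_0$ and $k:=\kappa/L^3$. Let $r(j)$ be the largest divisor of $j$ all of whose prime factors exceed $2k$. Consider the measure $w(\lambda)e^{-t|\lambda|}$ on partitions with parts at most $n$, and let $Q$ be its image under $\lambda\mapsto r(\lcm(\lambda))$. The quotient $\ord(\pi_n)/r(\ord(\pi_n))$ takes at most $(2L)^{2k}$ values. By Cauchy's formula and Lemma \ref{lm:holder}(a),
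\[
P_q(n)\le(2L)^{2k}e^{qtn}[Q]=\exp(n/x+O(kL_2))\,[Q].
\]
The measure $w(\lambda)e^{-t|\lambda|}$ is a product measure in the multiplicities of the parts. We group the possible parts $j$ according to $r(j)$.

The parts with $r(j)=1$ do not affect $r(\lcm(\lambda))$, and their factor has total mass at most $e^{L+1}$. For a prime $p>2k$, it only matters whether some part has $r(j)=p$. The two alternatives have mass $1$ and at most $e^{g(p)}-1$. The latter is $(1+o(1))g(p)$, because $g(p)\le2L/p=o(1)$. Finally, let $Q'$ be the image under $\lambda\mapsto r(\lcm(\lambda))$ of the factor formed by the parts with $r(j)$ composite. Lemmas \ref{lm:holder}(a) and \ref{lm:primes} give
\[
\log[Q]\le O(L)+(1+o(1))Bx^\eps+\log[Q'].
\]
We bound $[Q']$ by Lemma \ref{lm:holder}(b), with $W(r):=k^{\Omega(r)}/r$ on the integers composed of primes in $(2k,n]$. This weight is completely multiplicative and at most $1$, and $\sum_rW(r)=\exp(O(kL_2))$. If $r(j)$ is composite, then $W(r(j))^{-1}\le j/k^2$. By \eqref{eq:exp},
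\[
\log[Q']\le O(kL_2)+\sum_{j\le n}\frac{(j/k^2)^\beta e^{-tj}}j\ll kL_2+L\Bigl(\frac x{k^2}\Bigr)^\beta,
\]
where we used $j^\beta e^{-tj}=(j^\eps e^{-j/x})^{1/q}\le x^\beta$. Now $x/k^2\le y^{1-2\eps}L^9$. If $\eps\ge2/3$, this is at most $1$. Otherwise $\beta\le2$, and
\[
(x/k^2)^\beta\le\kappa y^{-\eps\beta}L^{18}\le\kappa L^{18}\exp(-L^{1/5}/2).
\]
All the error terms are therefore $o(\kappa/L)$, and $\log P_q(n)\le(1+o(1))Z$.

\emph{Lower bound.} Put $P:=y^{2/3}$, and let $x\in[yL^{-3},yL^3]$ be a parameter to be chosen. For $p>P$ define
\[
g^*(p):=\sum_{a\le\sqrt y}\frac{e^{-tap}}{ap}.
\]
As $tp\sqrt y\ge y^{1/6}L^{-3}$, we have $g^*(p)\sim g(p)$ uniformly in $p$. By Lemma \ref{lm:primes},
\[
\Phi^*:=\sum_{p>P}\log(1+g^*(p)^q)\sim Bx^\eps.
\]
Form a random set $\mathcal U$ by including each $p>P$ independently with probability $g^*(p)^q/(1+g^*(p)^q)$. It is almost surely finite. Independently, choose multipliers $a_p\le\sqrt y$ with $\P(a_p=a)=e^{-tap}/(apg^*(p))$, and put $\Sigma:=\sum_{p\in\mathcal U}a_pp$.

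Since $\P(a_p=a+1)\le e^{-tp}\,\P(a_p=a)$ and $1/t\le x$, we have $\E(a_pp)^i\ll(p+x)^i$ for $i=1,2$. Hence \eqref{eq:g} gives
\[
x^{1+\eps}/L\ll\E\Sigma\ll L^2x^{1+\eps},\qquad\Var(\Sigma)\ll L^2x^{2+\eps}\le L^{11}n^2/\kappa,
\]
where the lower bound comes from the primes in $(x,2x]$. Thus $\E\Sigma=o(n)$ at $x=yL^{-3}$, and $\E\Sigma>n$ at $x=yL^3$. By continuity, we can choose $x$ so that $\E\Sigma=(1-1/L)n$. By Chebyshev's inequality, the event
\[
\mathcal E:=\{(1-2/L)n\le\Sigma<n\}
\]
then has probability at least $1/2$.

Let $X$ be the set of primes $p>P$ that divide the length of some cycle of $\pi_n$ not containing $1$. Fix a finite set $U$ of primes exceeding $P$. Since $\sqrt y<P$, distinct choices of $(a_p)_{p\in U}$ give distinct partitions $\{a_pp:p\in U\}$. Each of them has distinct parts, and its set of prime factors above $P$ is $U$. Summing over the choices for which $(1-2/L)n\le\sum_{p\in U}a_pp<n$, Fact \ref{fact:cauchy} gives
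\[
n\,\P(X=U)\ge\sum_{(a_p)}\prod_{p\in U}\frac1{a_pp}\ge e^{t(1-2/L)n}\,\P(\mathcal E\mid\mathcal U=U)\prod_{p\in U}g^*(p).
\]
Take $q$-th powers and sum over $U$. We have $\prod_{p\in U}g^*(p)^q=e^{\Phi^*}\P(\mathcal U=U)$, and $u^q\ge u$ on $[0,1]$. Therefore
\[
n^q[X]\ge\exp\bigl((1-2/L)n/x+\Phi^*\bigr)\P(\mathcal E)\ge\exp((1-o(1))Z).
\]
The primes above $P$ that divide $\ord(\pi_n)$ but do not belong to $X$ all divide the length of the cycle containing $1$, so their product is at most $n$. Thus $X$ takes at most $n$ values once the order is given. Applying Lemma \ref{lm:holder}(a) to the pair $(X,\ord(\pi_n))$ gives $[X]\le n^\eps P_q(n)$. Since $L=o(Z)$, the proof is complete.
\end{proof}

\section{Shannon entropy}\label{sec:shannon}

Put $b:=\lfloor n/L\rfloor$ and $\ell:=\log b=L-L_2+o(1)$. Let $\lambda$ be a random partition with parts at most $b$, whose multiplicities are independent Poisson variables with means $1/j$. Write $M:=\lcm(\lambda)$ and $S:=|\lambda|$. We prove two lemmas about this model, and then transfer them to $\pi_n$.

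\begin{lemma}\label{lm:poisson}
We have
\[
H(M)=\frac12\ell^2-L(L_2-1)(L_2-L_3)+\Bigl(\gamma+\frac{\pi^2}6-2\Bigr)L+O\Bigl(\frac L{L_2}\Bigr).
\]
\end{lemma}
\begin{proof}
For a prime power $d\le b$, let $X_d$ be the indicator of $d\mid M$. Then $\P(X_d=0)=e^{-\mu_d}$, where
\[
\mu_d:=\frac{s_d}d,\qquad s_d:=\sum_{i\le b/d}\frac1i=\log\frac bd+\gamma+O\Bigl(\frac db\Bigr).
\]
We first show that
\begin{equation}\label{eq:indep}
H(M)=\sum_{p\le b}H(X_p)+O(L^{2/3}).
\end{equation}
We have $H(M)\le\sum_dH(X_d)$. Since $h(u)\ll u^{2/3}$ and $\mu_d\le L/d$, the proper prime powers contribute $O(L^{2/3})$. This gives the upper bound.

For the lower bound, let $\cF_p$ be the $\sigma$-algebra generated by the partition obtained from $\lambda$ by removing all factors $p$ from every part. It determines $X_{p'}$ for all primes $p'\ne p$, so the chain rule gives $H(M)\ge\sum_pH(X_p\mid\cF_p)$. For $i\le b$ with $p\nmid i$, let $N_i$ be the number of parts of the form $ip^a$ with $a\ge0$. The $N_i$ are independent Poisson variables. Given $\cF_p$, each part counted by $N_i$ is divisible by $p$ independently, with probability
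\[
u_i:=\frac{\sum_{a\ge1,\ ip^a\le b}p^{-a}}{\sum_{a\ge0,\ ip^a\le b}p^{-a}}\le\frac1p,
\]
and $\sum_iu_i\,\E N_i=\mu_p$. Hence $\rho:=\P(X_p=0\mid\cF_p)=\prod_i(1-u_i)^{N_i}$ satisfies $\E\rho=e^{-\mu_p}$ and $\E\rho^2\le e^{-2\mu_p+\mu_p/p}$. By \eqref{eq:chi} and convexity,
\[
H(X_p)-H(X_p\mid\cF_p)\le\frac{e^{\mu_p/p}-1}{e^{\mu_p}-1}\le\frac1p.
\]
These losses sum to $O(L_2)$, which proves \eqref{eq:indep}.

The primes $p\le L$ contribute $O(L/L_2)$ to \eqref{eq:indep}. For $p>L$ we have $H(X_p)=\mu_p(1-\log\mu_p)+O((L/p)^{3/2})$, and these errors also sum to $O(L/L_2)$. Thus $H(M)=\Sigma_1-\Sigma_2+O(L/L_2)$, where
\[
\Sigma_1:=\sum_{L<p\le b}\frac{s_p\log p}p,\qquad\Sigma_2:=\sum_{L<p\le b}\frac{s_p(\log s_p-1)}p.
\]
By \eqref{eq:pnt} and partial summation,
\[
\Sigma_1=\int_{L_2}^\ell(\ell-u+\gamma)\,du+O(L/L_2)=\tfrac12\ell^2-LL_2+\gamma L+O(L/L_2).
\]
Replacing $s_p$ by $\log(b/p)$ changes $\Sigma_2$ by $O(L_2^2)$. In the same way, with $v=\log p/\ell$,
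\begin{align*}
\Sigma_2&=\ell\int_{L_2/\ell}^1(1-v)\bigl(\log\ell-1+\log(1-v)\bigr)\frac{dv}v+O(L/L_2)\\
&=L\Bigl((L_2-1)(L_2-L_3-1)+1-\frac{\pi^2}6\Bigr)+O(L/L_2),
\end{align*}
since $\int_0^1(1-v)\log(1-v)\,dv/v=1-\pi^2/6$. Subtracting gives the result.
\end{proof}

Let $R$ be the largest power of $2$ not exceeding $L^{1/4}$. Let $N$ be the largest power of $R$ not exceeding $b$. We estimate the entropy of $S$ one digit at a time in base $R$, in the spirit of the multiscale entropy method for convolutions (see e.g.\ \cite{Hochman}).

\begin{lemma}\label{lm:sum}
We have $H(S\bmod N\mid M)\ge L-O(L/L_2)$.
\end{lemma}
\begin{proof}
Call an integer rough if it has no prime factor $p\le R^2$, and call the largest rough divisor of an integer its rough part. For a power of two $X\in[\exp(L^{2/3}),b/2]$ and a rough $r\in[2X/R^2,X/R]$, call the set of multiples of $r$ in $(X,2X]$ a \emph{bundle at scale $X$}. Its elements have the form $ar$ with $a\le R^2$, so they all have rough part $r$. In particular, distinct bundles are disjoint.

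The sum of $1/j$ over a bundle is $\asymp1/r$. The rough integers have density $\asymp1/\log R$ and period $e^{O(\sqrt L)}$, so the sum of $1/r$ over rough $r\in[2X/R^2,X/R]$ is $\gg1$. Call a scale occupied if some part of $\lambda$ lies in a bundle at that scale. It follows that the scales are occupied independently, each with probability $\gg1$.

Let $\cF$ be generated by the number of parts in each bundle and by the parts outside all bundles. Given $\cF$, we may sample the parts in bundles independently, each with law proportional to $1/j$ on its bundle. The rough part of $M$ is determined by $\cF$, and its cofactor takes at most $(2L)^{R^2}$ values. Hence
\begin{equation}\label{eq:toF}
H(S\bmod N\mid M)\ge H(S\bmod N\mid\cF)-O(\sqrt L\,L_2).
\end{equation}
Put $S_k:=\lfloor S/R^k\rfloor$. Apply the chain rule to the digits of $S\bmod N$, starting with the most significant. This gives
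\begin{equation}\label{eq:digits}
H(S\bmod N\mid\cF)\ge\sum_kH(S_k\mid S_{k+1},\cF),
\end{equation}
where we keep only those $k$ with $\exp(L^{2/3})\le R^k<N$.

Fix such a $k$. Let $i_k$ be the least $i\ge1$ such that either $2^i>R$ or the scale $2^{-i}R^{k+1}$ is occupied. This variable is determined by $\cF$, and $\E i_k\ll1$. Suppose that $2^{i_k}\le R$, and put $X:=2^{-i_k}R^{k+1}$. Choose, by a fixed rule, one of the independently sampled parts at scale $X$, say $j$, and condition on all the other parts. Then $S$ is a constant plus $j$.

Since $j$ ranges over an interval of length $X\le R^{k+1}$, the variable $S_{k+1}$ takes at most two values. If $r$ is the rough part of $j$, then each value of $j$ has probability $O(r/X)$. As $r\le X/R\le R^k$, each value of $S_k$ has probability $O(R^k/X)=O(2^{i_k}/R)$. Under this conditioning, the entropy of $S_k$ given $S_{k+1}$ is therefore at least $\log R-O(i_k)$. This bound is trivially true when $2^{i_k}>R$. Averaging gives
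\[
H(S_k\mid S_{k+1},\cF)\ge\log R-O(1).
\]
The sum in \eqref{eq:digits} has $(L-O(L^{2/3}))/\log R$ terms, and $\log R\asymp L_2$. Together with \eqref{eq:toF}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shannon}]
Split $\lambda_n$ into the partition $\lambda'$ of parts at most $b$ and the partition $\lambda''$ of larger parts. Put $M':=\lcm(\lambda')$ and $S':=|\lambda'|=n-|\lambda''|$. The order is a function of $(M',\lambda'')$, and we claim that
\begin{equation}\label{eq:recover}
H(M',\lambda''\mid\ord(\pi_n))\ll L_2^3.
\end{equation}
Let $T:=\sum_{j\in\lambda''}\Omega(j)$ and $k:=\omega(\ord(\pi_n))$. Then $T\ll L^2$ always, while $\E T=\sum_{b<j\le n}\Omega(j)/j\ll L_2^2$ and $\E k\ll L^2$. Given the order and $T$, Lemma \ref{lm:words} leaves at most $(k+2)^{2T}$ possibilities for $\lambda''$. There are then at most $2^T$ possibilities for $M'$, because $\ord(\pi_n)/M'$ divides $\prod_{j\in\lambda''}j$. So the left-hand side of \eqref{eq:recover} is $O(L_2+\E[T\log(k+2)])$. The event $k\le L^5$ contributes $O(L_2^3)$ to this expectation. Its complement has probability $O(L^{-3})$, and $T\log(k+2)\ll L^3$ always. This proves \eqref{eq:recover}.

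By Cauchy's formula, $\lambda'$ and $\lambda''$ are independent given $S'$. The chain rule and \eqref{eq:recover} now give
\begin{equation}\label{eq:three}
H(\ord(\pi_n))=H(M')+H(S'\mid M')+H(\lambda''\mid S')+O(L_2^3).
\end{equation}
The pairs $(M',S'\bmod N)$ and $(M,S\bmod N)$ take values in a common set of size $e^{O(n)}$. By Fact \ref{fact:AT}, their laws are at total variation distance at most $n^{-2}$. By \eqref{eq:fano}, Lemma \ref{lm:sum} and the trivial bound $H(S')\le\log(n+1)$,
\begin{equation}\label{eq:firsttwo}
H(M')=H(M)+O(1),\qquad H(S'\mid M')=L+O(L/L_2).
\end{equation}

Given $S'$, the partition $\lambda''$ has law $w(\lambda'')/\nu_{n-S'}$, where $\nu_m$ is the probability that $\pi_m$ has no cycle of length at most $b$, and $\nu_0=1$. For $b<m\le n$, we have $1/n\le\nu_m\le1/b$. The lower bound comes from the $m$-cycles, and the upper bound from Lemma \ref{lm:rankin} with $t=0$ and $\theta_j=1_{j>b}$. The only other possibility is $S'=n$, which has probability at most $\E S'/n=b/n\le1/L$. Hence $\E\log\nu_{n-S'}=-L+O(L_2)$. Using Fact \ref{fact:cauchy} and $\log c!\le c(c-1)$, we also have
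\[
\E\log\frac1{w(\lambda'')}=\sum_{b<j\le n}\frac{\log j}j+O(1)=\frac12(L^2-\ell^2)+O(1).
\]
It follows that
\begin{equation}\label{eq:third}
H(\lambda''\mid S')=\tfrac12(L^2-\ell^2)-L+O(L_2).
\end{equation}
Substituting \eqref{eq:firsttwo} and \eqref{eq:third} into \eqref{eq:three} gives
\[
H(\ord(\pi_n))=H(M)+\tfrac12(L^2-\ell^2)+O(L/L_2),
\]
and the theorem follows from Lemma \ref{lm:poisson}.
\end{proof}

\end{document}
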